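# On the generators of the topological concordance group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the topological concordance group of knots is not generated by knots of bounded unknotting number, bridge number or tunnel number. More precisely, for all $n\ge 0$ and $h\ge 1$ we construct infinitely many $(h)$-solvable knots of genus $n+1$ that are linearly independent modulo the $(h.5)$-solvable knots and all knots whose rational Alexander module has at most $n$ generators. We also give algebraically slice knots that are arbitrarily far, in slice genus, from every connected sum of knots of the latter kind.

**AMS Classification** 57K10; 57N70

**Keywords** Knot concordance, Blanchfield form, von Neumann signatures, solvable filtration

## 1 Introduction

Two oriented knots in $S^3$ are concordant if they cobound a locally flat annulus in $S^3\times[0,1]$. Concordance classes form an abelian group $\mathcal C$ under connected sum. Levine [Le] mapped $\mathcal C$ onto a group of Seifert forms, and Casson and Gordon [CG] proved that the kernel, the group of algebraically slice knots, is non-trivial. Cochran, Orr and Teichner [COT1] placed these results in a filtration
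$$\mathcal C\supset\mathcal F_0\supset\mathcal F_{0.5}\supset\mathcal F_1\supset\mathcal F_{1.5}\supset\cdots .$$
Cochran, Harvey and Leidy [CHL] showed, using knots of genus one, that every $\mathcal F_h/\mathcal F_{h.5}$ has infinite rank.

Can $\mathcal C$ be generated by knots of bounded complexity? For the smooth concordance group much is known. The homomorphisms of Dai, Hom, Stoffregen and Truong [DHST], with the torsion bounds of [AE] and [JMZ], show that knots of bounded unknotting number or bridge number do not generate it. These homomorphisms are non-zero on topologically slice knots, so they do not descend to $\mathcal C$. Wang [W] studied the subgroups generated by knots of bounded genus. His arguments that apply to $\mathcal C$ use irreducible factors of the Alexander polynomial of large degree, and give nothing for algebraically slice knots. Livingston [Li] found algebraically slice knots that are not concordant to any single knot of small genus. As far as we know, it was open whether $\mathcal C$ is generated by knots of unknotting number one, and whether $\mathcal F_h/\mathcal F_{h.5}$, for $h\geq 1$, is generated by knots of genus one.

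We answer these questions in the negative. Let $\mathcal C_n$ be the subgroup of $\mathcal C$ generated by the knots whose rational Alexander module can be generated by $n$ elements. It contains every knot whose unknotting number, tunnel number or genus is at most $n$, and every knot whose bridge number or braid index is at most $n+1$. We prove in Theorem 5.1 that, for all $n\geq 0$ and $h\ge1$, *the image of $\mathcal F_h\cap\mathcal C_{n+1}$ in $\mathcal C/(\mathcal C_n+\mathcal F_{h.5})$ has infinite rank.* In Theorem 5.2 we give, for each $N$, an algebraically slice knot $K$ of genus $N$ such that *$K\#J$ has slice genus at least $(N-n)/2$ for every $J$ in $\mathcal C_n$.* We prove this genus bound only at the first level of the filtration.

The difficulty is that a relation in $\mathcal C$ may involve any number of unknown summands, whose signature invariants are arbitrary. Such summands can be separated from a given knot when the Alexander polynomials are coprime [KK, KKK], but no such hypothesis is available here. We remove them by averaging over the metabelian representations that extend over a 4-manifold. For the higher-order signatures we first glue many copies of the 4-manifold along the unknown summands. The averaging resembles the Eastin–Knill theorem [EK] on transversal operations in quantum codes, although we use no result from that subject. The higher-order part of the argument builds on [CHL], and the use of metabelian signatures to bound the slice genus goes back to Gilmer [Gi].

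All surfaces in 4-manifolds are locally flat. Our lower bounds therefore hold in the smooth category as well.

## 2 Preliminaries

### 2.1 The Blanchfield form

Let $\Lambda=\mathbb Q[t^{\pm1}]$. For a knot $K$, let $M_K$ be the result of zero surgery on $K$, and let $A(K)=H_1(M_K;\Lambda)$ be the rational Alexander module. It carries the non-singular hermitian Blanchfield form
$$\mathrm{Bl}\colon A(K)\times A(K)\to\mathbb Q(t)/\Lambda,$$
which we take to be linear in the first variable. For submodules $G,G'$ one has $G^{\perp\perp}=G$ and $(G+G')^\perp=G^\perp\cap G'^\perp$. The module of a connected sum is the orthogonal sum of the modules of the summands.

Let $\nu(K)$ be the least number of generators of $A(K)$. Since $\Lambda$ is a principal ideal domain, a subquotient of a module generated by $n$ elements is again generated by $n$ elements. If $\delta$ is irreducible, then $(\Lambda/\delta)^N$ needs $N$ generators.

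**Lemma 2.1** *The number $\nu(K)$ is at most the unknotting number, the tunnel number and the genus of $K$. It is less than the bridge number and the braid index.*

*Proof.* The bound by the unknotting number is due to Nakanishi [N]. If the knot group has $k+1$ generators, Nielsen moves put $k$ of them in the commutator subgroup, and these generate $A(K)$. This gives the bounds by the tunnel number, bridge number and braid index.

Finally, $\nu(K)$ is at most the largest multiplicity of an irreducible factor of $\Delta_K$. As $\Delta_K(\pm1)\ne0$, a linear factor is not associated to its conjugate, and the conjugate has the same multiplicity. So every multiplicity is at most $\frac12\deg\Delta_K$. ∎

### 2.2 The von Neumann $\rho$-invariant

A group $\Gamma$ is PTFA if it has a finite normal series with torsion-free abelian quotients. Then $\mathbb Q\Gamma$ has a skew field of fractions $\mathcal K$. For a closed oriented 3-manifold $M$ and $\phi\colon\pi_1M\to\Gamma$, let $\rho(M,\phi)$ be the von Neumann $\rho$-invariant. If $(M,\phi)$ bounds a 4-manifold, $\rho(M,\phi)$ is the $L^2$-signature of that manifold minus its ordinary signature. The invariant does not change if $\phi$ is conjugated or $\Gamma$ is enlarged. We write $\rho_0(K)$ for the average of the Levine–Tristram signature of $K$ over the circle.

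**Proposition 2.2** *Let $\Gamma$ be PTFA.*

1) [ChG] *There is a constant $C(M)$ such that $|\rho(M,\phi)|\le C(M)$ for all $\Gamma$ and $\phi$.*

2) [COT2, Proposition 5.1] *Suppose $\phi\colon\pi_1M_K\to\Gamma$ has abelian image. Then $\rho(M_K,\phi)$ is $\rho_0(K)$ if $\phi$ is non-trivial, and is $0$ otherwise.*

3) [COT1, Propositions 2.9, 2.11, 4.3] *If $\phi\colon\pi_1M_K\to\Gamma$ is non-trivial, then $H_*(M_K;\mathcal K)=0$. Suppose moreover that $\phi$ extends over a compact connected oriented 4-manifold $W$ with boundary $M_K$, and that $H_1(M_K)\to H_1(W)$ is an isomorphism. Then $\dim_{\mathcal K}H_2(W;\mathcal K)=b_2(W)$, and hence $|\rho(M_K,\phi)|\le2b_2(W)$.*

### 2.3 The solvable filtration

A knot $L$ lies in $\mathcal F_{h.5}$ if $M_L$ bounds a 4-manifold $W$ called an $(h.5)$-solution [COT1]. The map $H_1(M_L)\to H_1(W)$ is then an isomorphism. Slice knots lie in every term of the filtration. We need only the following further properties, in which $\pi^{(k)}$ denotes the derived series.

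**Proposition 2.3** [COT1] *Let $W$ be an $(h.5)$-solution for $L$, with $h\ge1$, and let $\phi\colon\pi_1W\to\Gamma$ be a map to a PTFA group.*

1) *If $\phi$ kills $(\pi_1W)^{(h)}$, there are $b_2(W)$ classes in $H_2(W;\mathbb Q\Gamma)$ whose intersection matrix is invertible over $\mathbb Q\Gamma$.*

2) *If $\Gamma^{(h+1)}=1$, then $\rho(M_L,\phi)=0$.*

3) *The kernel $P$ of $A(L)\to H_1(W;\Lambda)$ satisfies $P=P^\perp$.*

The classes in 1) are the Lagrangian and its duals in the definition of a solution. Parts 2) and 3) are Theorems 4.2 and 4.4 of [COT1].

### 2.4 Satellite knots

Let $R$ be a knot and $\eta$ an unknotted curve in its complement. The satellite $R(\eta;J)$ is obtained by replacing a neighborhood of $\eta$ by the exterior of $J$, so that the longitude of $\eta$ becomes the meridian of $J$. When $\eta$ is a meridian of $R$ this gives $R\#J$. When $lk(\eta,R)=0$, the Blanchfield forms of $R$ and $R(\eta;J)$ are naturally identified [LM], and we also write $\eta$ for the class of the curve in this module.

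For Sections 3 and 4 we fix an integer $h\ge1$ and the following data.

- A knot $R$ and an unlink $v_1,\dots,v_r$ in its complement, with $lk(v_j,R)=0$. We assume that each $v_j$ generates a simple submodule of $A(R)$.
- A knot $R_0$ and an unknotted curve $\eta$ with $lk(\eta,R_0)=0$ and $\mathrm{Bl}(\eta,\eta)\ne0$.
- A knot $J_0$.

We set
$$J_k=R_0(\eta;J_{k-1}),\qquad K=R(v_1,\dots,v_r;J_{h-1}),\qquad C=C(M_R)+r(h-1)\,C(M_{R_0}).$$
Here a copy of $J_{h-1}$ is used at each $v_j$. The constant $C$ does not depend on $J_0$. If $R$ and $R_0$ are slice and $J_0$ has Arf invariant zero, then $K\in\mathcal F_h$ [CHL, Section 7].

## 3 Cobordism descriptions

We recall the cobordism of [CHL, Section 2]. Let $S=R'(\eta';J)$ be any satellite. Glue $M_{R'}\times[0,1]$ to $M_J\times[0,1]$ by identifying a neighborhood of $\eta'$ with the surgery solid torus of $M_J$. The result $E$ has boundary $-M_S\sqcup M_{R'}\sqcup M_J$. In $E$, the curve $\eta'$ is freely homotopic to a meridian of $J$, and the meridians of $S$ and $R'$ are freely homotopic.

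**Lemma 3.1** *The map $\pi_1M_S\to\pi_1E$ is onto, with kernel normally generated by the longitude of $J$. For any map $\psi$ from $\pi_1E$ to a PTFA group,*
$$\rho(M_S,\psi)=\rho(M_{R'},\psi)+\rho(M_J,\psi),$$
*and both maps*
$$H_2(M_{R'}\sqcup M_J;\mathcal K)\to H_2(E;\mathcal K)\to H_2(E,M_S;\mathcal K)$$
*are onto.*

*Proof.* Everything except the surjectivity of the last map is contained in [CHL, Lemmas 2.3 and 2.4] and their proofs. Up to homotopy, $E$ is $M_S$ with a solid torus attached along its boundary. So $H_2(E,M_S;\mathcal K)=H_2(S^1\times D^2,S^1\times S^1;\mathcal K)$. This is zero if $\psi(\eta')\ne1$. Otherwise $\psi$ is trivial on $\pi_1M_J$, and the group is generated by a meridian disk. That disk is the image of a capped-off Seifert surface in $M_J$. ∎

Now consider a connected sum
$$L=L_1\#\cdots\#L_s .$$
Let $W$ be a compact connected oriented 4-manifold with boundary $M_L$ such that $H_1(M_L)\to H_1(W)$ is an isomorphism. Let
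$$P=\ker\big(A(L)\to H_1(W;\Lambda)\big).$$
Choose one or two summands that are copies of $K$, and call them *active*. The other summands are *passive*, and we assume that there is at least one. The curves $v_j$ in the active summands are the *active curves*. There are at most $2r$ of them, and we regard them as elements of $A(L)$.

Attach copies of $E$ to $W$, first to undo the connected sum, and then to undo all the satellite operations in the active summands. Call the result $V$. Its boundary consists of:

- the manifold $M_{L_i}$, for each passive summand;
- a copy of $M_R$, for each active summand;
- a *chain* $Y_1,\dots,Y_h$, for each active curve $w$, where $Y_k=M_{R_0}$ for $k<h$ and $Y_h=M_{J_0}$.

Let $\mu_k$ be the meridian in $Y_k$. In $V$, the curve $\mu_1$ is freely homotopic to $w$, and $\mu_{k+1}$ is freely homotopic to $\eta\subset Y_k$.

Let $\Gamma_\ast=(\mathbb Q(t)/\Lambda)\rtimes\mathbb Z$. This group is PTFA and metabelian.

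**Proposition 3.2**

1) *For any map $\psi$ from $\pi_1V$ to a PTFA group, $\rho(M_L,\psi)$ is the sum of the $\rho$-invariants of the components of $\partial V$. Moreover, $H_2(V;\mathcal K)$ is spanned by the images of $H_2(W;\mathcal K)$ and $H_2(\partial V;\mathcal K)$.*

2) *For each $x\in P^\perp$ there is a map $\phi_x\colon\pi_1V\to\Gamma_\ast$ lifting the abelianization, with the following properties. Its restriction to a passive $M_{L_i}$ is non-trivial and depends, up to conjugacy, only on the component of $x$ in $A(L_i)$. In the chain of an active curve $w$, the element $\phi_x(\mu_1)$ lies in $\mathbb Q(t)/\Lambda$, and it is trivial exactly when $\mathrm{Bl}(w,x)=0$.*

*Proof.* Part 1) follows from Lemma 3.1, applied to one copy of $E$ at a time.

The longitude of a knot lies in the second derived subgroup of its group. So $\pi_1W$ and $\pi_1V$ have the same maximal metabelian quotient, namely $H_1(W;\mathbb Z[t^{\pm1}])\rtimes\mathbb Z$. The map $\mathrm{Bl}(\cdot,x)$ vanishes on $P$. Since $\mathbb Q(t)/\Lambda$ is an injective module, it extends from $A(L)/P$ to $H_1(W;\Lambda)$. Any such extension defines $\phi_x$. The stated properties follow by restricting $\mathrm{Bl}(\cdot,x)$ to the summands $A(L_i)$ and to the elements $w$. ∎

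The next two lemmas are a form of the higher-order Blanchfield duality of [Lei, CHL]. We include proofs, since we apply them to manifolds that are not solutions.

Let $Z$ be a compact connected oriented 4-manifold with a map from $\pi_1Z$ to a PTFA group $\Gamma$. Let $\lambda$ be the intersection form on $H_2(Z;\mathcal K)$. Suppose that a component $M_S$ of $\partial Z$ has abelian image in $\Gamma$, with the meridian going to $\gamma\ne1$. The substitution $t=\gamma$ maps $A(S)$ to $H_1(M_S;\mathbb Q\Gamma)$. Since $M_S$ is $\mathcal K$-acyclic, each $c\in H_2(Z,M_S;\mathbb Q\Gamma)$ determines a class $\bar c\in H_2(Z;\mathcal K)$.

**Lemma 3.3** *Suppose that the boundaries of $c,c'\in H_2(Z,M_S;\mathbb Q\Gamma)$ are the images of $a,a'\in A(S)$. Then $\lambda(\bar c,e)\in\mathbb Q\Gamma$ for all $e\in H_2(Z;\mathbb Q\Gamma)$, and*
$$\lambda(\bar c,\bar c')\equiv\pm\mathrm{Bl}(a,a')|_{t=\gamma}\pmod{\mathbb Q\Gamma}.$$

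*Proof.* Represent $a$ and $a'$ by disjoint cycles in $M_S$, and $c$ and $c'$ by chains bounding them. Choose a chain $b$ in $M_S$ with coefficients in $\mathbb Q(\gamma)$ and boundary $a$. Then $c-b$ represents $\bar c$. A cycle representing $e$ can be kept off $\partial Z$, so $\lambda(\bar c,e)=c\cdot e\in\mathbb Q\Gamma$.

To compute $\lambda(\bar c,\bar c')$, push $c-b$ into the interior and intersect it with the relative cycle $c'$, which we take to be a product in a collar. The intersections with $c$ contribute an element of $\mathbb Q\Gamma$. Those with $b$ contribute $\pm b\cdot a'$, computed in $M_S$. By definition, $b\cdot a'$ represents $\mathrm{Bl}(a,a')$ with $t=\gamma$. ∎

Call $Z$ *unimodular over $\Gamma$* if there are classes $e_1,\dots,e_b\in H_2(Z;\mathbb Q\Gamma)$ whose intersection matrix is invertible over $\mathbb Q\Gamma$ and which, together with the image of $H_2(\partial Z;\mathcal K)$, span $H_2(Z;\mathcal K)$.

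**Lemma 3.4** *Suppose that $Z$ is unimodular over $\Gamma$ and that $S=R_0$. Then $\eta$ is non-zero in $H_1(Z;\mathbb Q\Gamma)$.*

*Proof.* Otherwise $\eta=\partial c$ for some $c\in H_2(Z,M_S;\mathbb Q\Gamma)$. Write $\bar c$ as a $\mathcal K$-linear combination of the $e_i$ plus a boundary class. Boundary classes pair trivially with everything, and $\lambda(\bar c,e_i)\in\mathbb Q\Gamma$. Since the intersection matrix is invertible over $\mathbb Q\Gamma$, the coefficients of the combination lie in $\mathbb Q\Gamma$. Hence $\lambda(\bar c,\bar c)\in\mathbb Q\Gamma$.

By Lemma 3.3, a rational function representing $\mathrm{Bl}(\eta,\eta)$ lies in $\mathbb Q\Gamma$ when evaluated at $\gamma$. But $\mathbb Q(\gamma)\cap\mathbb Q\Gamma=\mathbb Q[\gamma^{\pm1}]$, because $\mathbb Q\Gamma$ is a free $\mathbb Q[\gamma^{\pm1}]$-module with a basis containing $1$. So $\mathrm{Bl}(\eta,\eta)=0$, a contradiction. ∎

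## 4 The summands of a solvable knot

We keep the notation of Section 2.4. Let $\mathcal G$ be the graph with vertices $v_1,\dots,v_r$ in which $v_j$ and $v_k$ are joined when $\mathrm{Bl}(v_j,v_k)\ne0$.

**Theorem 4.1** *Suppose that the $v_j$ generate $A(R)$, that $\mathcal G$ is connected, and that $|\rho_0(J_0)|>4C$. Let $L=L_1\#\cdots\#L_s$, where $L_1=\dots=L_a=K$ for some $a\ge1$ and the other summands are arbitrary. If $L\in\mathcal F_{h.5}$, then $A(R)$ is a subquotient of $A(L_i)$ for some $i>a$.*

We begin with two preparatory results, in the setting of Section 3. Say that $L_i$ *receives* an element $v\in A(L)$ if $v\in P+A(L_i)$. For $x\in P^\perp$, let $\kappa(x)$ be the number of active curves $w$ with $\mathrm{Bl}(w,x)\neq0$. Let $m$ be the number of passive summands. For an integer $d\ge1$, let $B_d=\{0,\dots,d-1\}^m$, with coordinates indexed by the passive summands, and let $\epsilon_i$ be the $i$th unit vector.

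**Lemma 4.2** *Suppose that an active curve $v$ is received by no passive summand. Then there are elements $z$ and $x_c$ of $P^\perp$, for $c\in\mathbb Z^m$, with the following properties.*

1) *For each passive $L_i$, the elements $x_c+z$ and $x_{c+\epsilon_i}$ have the same component in $A(L_i)$.*

2) *For every $d$,*
$$\sum_{c\in B_d}\big(\kappa(x_c+z)-\kappa(x_c)\big)\ \ge\ d^m-2r\,d^{m-1}.$$

*Proof.* Since $v\notin P$, there is $z\in P^\perp$ with $\mathrm{Bl}(v,z)\ne0$. Let $L_i$ be passive. Since $v\notin P+A(L_i)$, there is $y_i\in P^\perp\cap A(L_i)^\perp$ with $\mathrm{Bl}(v,y_i)\ne0$.

The element $v$ is annihilated by an irreducible polynomial. So all values of $\mathrm{Bl}(v,\cdot)$ lie in one simple submodule of $\mathbb Q(t)/\Lambda$. After multiplying $y_i$ by an element of $\Lambda$, we may therefore assume that $\mathrm{Bl}(v,y_i)=\mathrm{Bl}(v,z)$. Put
$$z_i=z-y_i,\qquad x_c=\sum_i c_iz_i .$$
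Then $\mathrm{Bl}(v,z_i)=0$, and $z_i$ and $z$ have the same component in $A(L_i)$. This gives 1).

For 2), consider the contribution of one active curve $w$ to the sum. If $\mathrm{Bl}(w,z_i)=0$ for all $i$, then $\mathrm{Bl}(w,x_c)=0$ for all $c$, and the contribution is non-negative. For $w=v$ it equals $d^m$. If $\mathrm{Bl}(w,z_i)\ne0$ for some $i$, then $\mathrm{Bl}(w,x_c+z)$ vanishes at most once on each line in the direction $\epsilon_i$, since $\mathbb Q(t)/\Lambda$ is torsion-free as a group. The contribution is then at least $-d^{m-1}$. ∎

**Proposition 4.3** *If $W$ is an $(h.5)$-solution and $|\rho_0(J_0)|>4C$, then every active curve is received by a passive summand.*

*Proof.* Suppose not, and take $z$ and $x_c$ from Lemma 4.2. Fix $d$. For each $c\in B_d$, let $V_c^+$ be a copy of $V$ with the map $\phi_{x_c+z}$, and let $V_c^-$ be a copy of $-V$ with the map $\phi_{x_c}$. Whenever $c$ and $c+\epsilon_i$ both lie in $B_d$, glue $V_c^+$ to $V^-_{c+\epsilon_i}$ along $M_{L_i}$ by the identity. By Lemma 4.2 and Proposition 3.2, the two maps to $\Gamma_\ast$ are conjugate on this manifold. So the maps to the classifying space $B\Gamma_\ast$ extend over the glued manifold. For each passive $L_i$, exactly $2d^{m-1}$ copies of $M_{L_i}$ remain unglued.

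Let $Z$ be a component of the glued manifold, let $\pi=\pi_1Z$, and let $\phi\colon\pi\to\Gamma_\ast$ be the resulting map. Define normal subgroups of $\pi$ by
$$N_0=\phi^{-1}\big(\mathbb Q(t)/\Lambda\big),\qquad N_1=\ker\phi,\qquad N_{k+1}=\ker\big(N_k\to H_1(N_k;\mathbb Q)\big)\quad(k\ge1).$$
Each $N_k/N_{k+1}$ is torsion-free abelian. Thus $\Gamma_k=\pi/N_k$ is PTFA, and $\pi^{(k+1)}\subset N_k$.

We claim that $Z$ is unimodular over $\Gamma_k$ for $1\le k\le h-1$. For such $k$ the map to $\Gamma_k$ kills $\pi^{(h)}$. So Proposition 2.3 gives $b_2(W)$ classes in each copy of $W$, with invertible intersection matrix. By Proposition 2.2 they span $H_2(W;\mathcal K)$. Classes in different copies of $W$ are disjoint.

The passive boundary components are $\mathcal K$-acyclic. By the Mayer–Vietoris sequence, $H_2(Z;\mathcal K)$ is therefore the direct sum of the groups $H_2(V_c^\pm;\mathcal K)$ over the copies in $Z$. All the other components of $\partial V_c^\pm$ lie in $\partial Z$. The claim now follows from Proposition 3.2.

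Next consider a chain $Y_1,\dots,Y_h$ in a copy of $V$ carrying the map $\phi_x$, and let $w$ be its active curve. The meridian $\mu_k$ normally generates $\pi_1Y_k$, and $\eta$ lies in the commutator subgroup of $\pi_1Y_k$. So if $\mu_k\in N_j$, then $\pi_1Y_k$ maps into $N_j$ and $\mu_{k+1}\in N_{j+1}$. Since $\mu_1\in N_0$, the group $\pi_1Y_k$ maps into $N_{k-1}$ for every $k$. In particular its image in $\Gamma_k$ is abelian.

If $\mathrm{Bl}(w,x)=0$, then $\mu_1\in N_1$, and hence $\mu_h\in N_h$. If $\mathrm{Bl}(w,x)\ne0$, then $\mu_1\notin N_1$. Suppose inductively that $\mu_k\notin N_k$, with $k\le h-1$. By Lemma 3.4 applied to $Y_k$, the curve $\eta$ is non-zero in $H_1(Z;\mathbb Q\Gamma_k)=H_1(N_k;\mathbb Q)$. Thus $\mu_{k+1}\notin N_{k+1}$. We conclude that $\mu_h\notin N_h$.

Let $\psi\colon\pi\to\Gamma_h$ be the quotient map. By Proposition 2.2, we have shown that
$$\rho(Y_h,\psi)=\begin{cases}\rho_0(J_0)&\text{if }\mathrm{Bl}(w,x)\ne0,\\ 0&\text{otherwise.}\end{cases}$$
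Since $\Gamma_h^{(h+1)}=1$, Proposition 2.3 gives $\rho(M_L,\psi)=0$ in each copy of $V$. The copies of $M_R$ and $M_{R_0}$ in $\partial V$ contribute at most $2C$ in absolute value. So Proposition 3.2 gives, for a copy of $V$ carrying $\phi_x$,
$$\Big|\,\kappa(x)\rho_0(J_0)+\sum_{L_i\text{ passive}}\rho(M_{L_i},\psi)\Big|\le2C.\tag{1}$$
Here every manifold is oriented as in $V$.

Do this for every component $Z$. Add the expressions in (1) for the copies $V_c^+$, and subtract those for the copies $V_c^-$. Two copies of $M_{L_i}$ that were glued are the same submanifold of some $Z$. They carry the same map $\psi$, so their terms cancel. Bounding the unglued terms by Proposition 2.2 and using Lemma 4.2, we obtain
$$|\rho_0(J_0)|\,\big(d^m-2r\,d^{m-1}\big)\le4C\,d^m+2d^{m-1}\sum_{L_i\text{ passive}}C(M_{L_i}).$$
Dividing by $d^m$ and letting $d\to\infty$ gives $|\rho_0(J_0)|\le4C$, a contradiction. ∎

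*Proof of Theorem 4.1.* Add an unknotted summand to $L$, so that there is always a passive summand. Let $W$ be an $(h.5)$-solution. By Proposition 2.3, the form $\mathrm{Bl}$ vanishes on $P$. We regard $v_1,\dots,v_r$ as elements of $A(L_1)$. By a *receiver* of $v_j$ we mean a summand other than $L_1$ that receives it.

Proposition 4.3, with only $L_1$ active, shows that every $v_j$ has a receiver. Suppose that $v_j-w_j$ and $v_k-w_k$ lie in $P$, where $w_j\in A(L_i)$, $w_k\in A(L_{i'})$ and $i,i'\ne1$. Then
$$0=\mathrm{Bl}(v_j-w_j,v_k-w_k)=\mathrm{Bl}(v_j,v_k)+\mathrm{Bl}(w_j,w_k).\tag{2}$$
If $v_j$ and $v_k$ are joined in $\mathcal G$, this forces $i=i'$. Every vertex is joined to some vertex, because the $v_j$ generate $A(R)$ and the form is non-singular. So each $v_j$ has exactly one receiver. Since $\mathcal G$ is connected, this receiver $L_i$ is the same for all $j$.

If $i\le a$, apply Proposition 4.3 with $L_1$ and $L_i$ active. It gives a second receiver for $v_1$, which is impossible. Hence $i>a$.

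Choose $w_j\in A(L_i)$ with $v_j-w_j\in P$. If $\sum p_jw_j=0$ with $p_j\in\Lambda$, then (2) shows that $\sum p_jv_j$ is orthogonal to every $v_k$, and so is zero. Thus $w_j\mapsto v_j$ defines a map from a submodule of $A(L_i)$ onto $A(R)$. In particular $L_i$ is not the added unknot. ∎

For $h=1$ no gluing is needed, and the argument extends to surfaces of positive genus.

**Theorem 4.4** *Let $h=1$. Suppose that $L=K\#L_2\#\cdots\#L_s$, with $s\ge2$, bounds a connected oriented surface $F$ of genus $g$ in $B^4$, and that $|\rho_0(J_0)|>2C+8g$. Then $A(L)$ has a submodule $P$ such that the following two conditions hold.*

1) *The module $P/(P\cap P^\perp)$ is generated by $2g$ elements.*

2) *Each $v_j\in A(K)$ lies in $P+A(L_i)$ for some $i\ge2$.*

*Proof.* We close off the exterior of $F$ as in [Gi] and [FG, Section 4]; see also [Ch]. The surface has a normal bundle [FQ]. Let $X$ be its exterior, so that $H_1(X)=\mathbb Z$ and $\chi(X)=2g$. Trivialize the normal circle bundle as $F\times S^1$ so that curves on $F\times\{1\}$ are null-homologous in $X$. Let $H$ be a handlebody with boundary $F\cup D^2$, and put
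$$W=X\cup_{F\times S^1}(H\times S^1).$$
Then $\partial W=M_L$, the map $H_1(M_L)\to H_1(W)$ is an isomorphism, and $\chi(W)=2g$. By duality $b_3(W)=0$, so $b_2(W)=2g$. Define $P$ as in Section 3.

The boundary map takes $H_2(W,M_L;\Lambda)$ onto $P$. By Proposition 2.2, this relative homology module has rank $2g$. If $c$ is a torsion element, then $\bar c=0$, and Lemma 3.3 with $\Gamma=\mathbb Z$ gives $\partial c\in P^\perp$. So $P/(P\cap P^\perp)$ is a quotient of a free module of rank $2g$. This proves 1).

Take $K$ as the only active summand. For $x\in P^\perp$ we have $|\rho(M_L,\phi_x)|\le4g$ by Proposition 2.2. Each chain consists of $M_{J_0}$ alone, and its image in $\Gamma_\ast$ is abelian. So Propositions 2.2 and 3.2 give
$$\Big|\,\kappa(x)\rho_0(J_0)+\sum_{i\ge2}\rho(M_{L_i},\phi_x)\Big|\le C+4g .$$
The $i$th term of the sum depends only on the component of $x$ in $A(L_i)$.

Suppose that 2) fails, and take $z$ and $x_c$ from Lemma 4.2. Add these expressions for $x=x_c+z$ and subtract them for $x=x_c$, over $c\in B_d$. For each $i$, all but $2d^{m-1}$ of the terms $\rho(M_{L_i},\cdot)$ cancel. Dividing by $d^m$ and letting $d\to\infty$ gives $|\rho_0(J_0)|\le2C+8g$, a contradiction. ∎

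## 5 Examples

For $q\ge1$, let $T_q$ be the pretzel knot $P(2q+1,-2q-1,2q+1)$. It is a ribbon knot of genus one, and
$$A(T_q)=\Lambda/\delta_q\oplus\Lambda/\delta_q',\qquad\delta_q=qt-(q+1),\quad\delta'_q=(q+1)t-q .$$
Let $e$ and $f$ generate the two summands. The polynomials $\delta_q$ and $\delta'_q$ are coprime and conjugate up to a unit. So $\mathrm{Bl}(e,e)=\mathrm{Bl}(f,f)=0$ and $\mathrm{Bl}(e,f)\ne0$. Also $\mathrm{Bl}(e+f,e+f)\ne0$, since $\mathrm{Bl}(e,f)$ and $\mathrm{Bl}(f,e)$ lie in different primary parts of $\mathbb Q(t)/\Lambda$.

For any knot, the rational first homology of the complement of a Seifert surface generates the Alexander module over $\Lambda$. When the Seifert matrix is non-singular, as it is here, the two are isomorphic as vector spaces. So any finite set of elements can be represented, up to non-zero integer factors, by curves missing the surface. Changing crossings among these curves makes them an unlink without changing their classes. We ignore the integer factors, which play no role.

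Take $R_0=T_1$, with $\eta$ representing $e+f$. Fix $N\ge1$, and let $R$ be the connected sum of $N$ copies of $T_q$, with generators $e_j,f_j$ in the $j$th copy. For the curves $v_j$ take an unlink, missing the genus $N$ Seifert surface, that represents
$$e_1,\dots,e_N\qquad\text{and}\qquad u_k=\sum_{j=1}^Nk^jf_j\quad(k=1,\dots,N^2).$$
Each of these elements generates a simple submodule. By the Vandermonde determinant, any $N$ of the $u_k$ form a basis of
$$U=\langle f_1,\dots,f_N\rangle\cong(\Lambda/\delta_q')^N .$$
So the curves generate $A(R)$. Every $u_k$ is joined to every $e_j$, so $\mathcal G$ is connected.

Finally, let $J_0$ be the connected sum of an even number of copies of a trefoil, so many that $|\rho_0(J_0)|>4C+4N$. This is possible because $\rho_0$ is additive and equals $\pm4/3$ on a trefoil. Denote the resulting knot $K$ by $K(h,N,q)$.

This knot lies in $\mathcal F_h$. It has the same Seifert form as $R$, on a surface of genus $N$, and its Alexander polynomial has degree $2N$. So it is algebraically slice, its genus is $N$, and $\nu(K)=N$.

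**Theorem 5.1** *For all $h\ge1$ and $n\ge0$, the $(h)$-solvable knots $K(h,n+1,q)$, $q\ge1$, are linearly independent in $\mathcal C/(\mathcal C_n+\mathcal F_{h.5})$. In particular, neither $\mathcal C$ nor any $\mathcal F_h/\mathcal F_{h.5}$ with $h\geq 1$ is generated by knots of bounded unknotting number, tunnel number, bridge number or braid index, or of bounded genus.*

*Proof.* Write $K_q=K(h,n+1,q)$, and suppose that a non-trivial combination $\sum a_qK_q$ lies in $\mathcal C_n+\mathcal F_{h.5}$. After a change of sign, some $a_q$ is positive. We obtain an $(h.5)$-solvable connected sum of $a_q$ copies of $K_q$, copies of $\pm K_{q'}$ with $q'\ne q$, and knots with $\nu\le n$.

By Theorem 4.1, the Alexander module of a summand of one of the last two kinds has $(\Lambda/\delta_q)^{n+1}$ as a subquotient. This is impossible for $\pm K_{q'}$, whose Alexander polynomial is prime to $\delta_q$. It is also impossible for a module generated by $n$ elements. The last assertion follows from Lemma 2.1. ∎

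**Theorem 5.2** *Let $K=K(1,N,q)$. For every $n\ge 0$ and every knot $J$ whose class lies in $\mathcal C_n$, the slice genus of $K\#J$ is at least $(N-n)/2$.*

*Proof.* The slice genus is a concordance invariant. So we may assume that $J=L_2\#\cdots\#L_s$, with $s\ge2$ and $\nu(L_i)\le n$. Suppose that $K\#J$ bounds a surface of genus $g$ with $n+2g<N$. Then $8g<4N$, so Theorem 4.4 applies and gives a submodule $P$.

Assign to each of the curves $e_j$ and $u_k$ one summand $L_i$, $i\ge2$, that receives it. Write
$$e_j=p_j+w_j,\qquad u_k=p_k'+w_k',$$
where $p_j,p'_k\in P$ and $w_j,w'_k$ lie in the modules of the assigned summands. Since $A(K)$ is orthogonal to these modules,
$$\mathrm{Bl}(u_k,e_j)=\mathrm{Bl}(p'_k,p_j)-\mathrm{Bl}(w'_k,w_j).\tag{3}$$
Define linear maps to $(\mathbb Q(t)/\Lambda)^N$ by
$$\alpha(u)=\big(\mathrm{Bl}(u,e_j)\big)_j\quad(u\in U),\qquad\beta(p)=\big(\mathrm{Bl}(p,p_j)\big)_j\quad(p\in P).$$
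The map $\alpha$ is injective. The map $\beta$ kills $P\cap P^\perp$, so $\beta(P)$ is generated by $2g$ elements.

Fix a summand $L_i$. By (3), the vectors $\alpha(u_k)$ for the $u_k$ assigned to $L_i$ lie in the sum of $\beta(P)$ and a homomorphic image of $A(L_i)$. This sum is generated by $n+2g<N$ elements. Any $N$ of the $\alpha(u_k)$ generate a copy of $(\Lambda/\delta'_q)^N$. So at most $N-1$ of the $u_k$ are assigned to $L_i$.

At most $N$ summands are assigned to $e_1,\dots,e_N$. Together they are assigned to at most $N(N-1)$ of the $N^2$ elements $u_k$. Hence there are $N$ values of $k$ for which $\mathrm{Bl}(w'_k,w_j)=0$ for every $j$. For these values, (3) gives $\alpha(u_k)\in\beta(P)$. So $\beta(P)$ contains a copy of $(\Lambda/\delta'_q)^N$, which contradicts $2g<N$. ∎
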